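\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{intro_real}{Theorem~\ref{thm:real}}
\newtheorem*{intro_six}{Theorem~\ref{thm:six}}
\newtheorem*{intro_rank}{Theorem~\ref{thm:rank}}
\newtheorem*{intro_fill}{Corollary~\ref{cor:fill}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\tr}{tr}

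\begin{document}

\title{Unitary characters and the canonical component of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Floer homology produces irreducible $\SU(2)$ representations of the group of every nontrivial knot. Hyperbolic geometry produces a distinguished curve, the canonical component, in the $\SL_2(\C)$ character variety of every hyperbolic knot. Chinburg, Reid, and Stover conjectured that this curve always contains a real curve of $\SU(2)$ characters. We disprove the conjecture. We give an explicit hyperbolic knot for which neither the canonical component nor any of its Galois conjugates contains an irreducible real character. The invariant trace field of every hyperbolic Dehn filling of this knot contains $\sqrt{-3}$. We also show that raising the rank does not repair the conjecture. For every $N$ there are infinitely many hyperbolic knots for which all unitary characters on the canonical components in $\SL_2(\C),\dots,\SL_N(\C)$ are abelian.
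\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology, due to P. Ozsv\'ath and Z. Szab\'o \cite{OS} and to J. Rasmussen \cite{Ras}, is a special case of A. Juh\'asz's Floer homology of sutured manifolds \cite{Ju}. In \cite{HO}, S. Harvey and D. O'Donnol constructed a version for transverse spatial graphs. They identified it with the sutured Floer homology of the graph exterior, and identified its Euler characteristic with the torsion of S. Friedl, A. Juh\'asz, and J. Rasmussen \cite{FJR}. This torsion is a function on the abelian characters of the fundamental group. Nonabelian characters enter through the instanton version of sutured Floer homology. P. Kronheimer and T. Mrowka built that theory from flat connections, and showed with it that the group of every nontrivial knot has an irreducible representation into $\SU(2)$ \cite{KM}. It is a basic problem to relate these Floer theories to the hyperbolic geometry of the exterior. In this paper we answer one precise form of this problem for knots.

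The holonomy of a hyperbolic knot $K\subset S^3$ lifts to $\SL_2(\C)$. The character of the lift lies on a unique irreducible component of the character variety. This component is a curve, called the canonical component, and we denote it by $X_2(K)$. It carries the holonomy characters of almost all Dehn fillings of $K$, as well as the universal torsion polynomial of N. Dunfield, S. Friedl, and N. Jackson \cite{DFJ}. T. Chinburg, A. Reid, and M. Stover conjectured that it also carries representations of the kind that Floer homology finds.

\begin{conj}[{\cite[Conjecture 1.9]{CRS}}]
The canonical component of every hyperbolic knot in $S^3$ contains a real curve of characters of representations into $\SU(2)$.
\end{conj}

All but countably many characters on such a real curve come from faithful representations. The conjecture would therefore embed every hyperbolic knot group in $\SU(2)$. Faithful representations into a fixed compact group would be valuable in concordance as well, since representations into compact groups are the tool in I. Agol's proof that ribbon concordance is a partial order \cite{Agol}.

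We show that the conjecture is false. Let $L=J\cup A$ be the two-bridge link $\mathfrak b(18,5)$, which is $7^2_2$ in Rolfsen's table. Its components are unknotted and have linking number $\pm1$. The $p$-fold cyclic cover of $S^3$ branched along $A$ is again $S^3$, and the preimage of $J$ is a knot $K_p$. This knot is hyperbolic for $p\geq3$.

\begin{intro_six}
Let $L=\mathfrak b(18,5)$ and $p\geq 6$. Then $X_2(K_p)$ contains no character of an irreducible representation into $\SU(2)$.
\end{intro_six}

The character variety is defined over $\Q$, so one may also read the conjecture as a statement about the union of the Galois conjugates of $X_2(K)$. The knot $K_6$ is a counterexample in this reading too, and it rules out $\SL_2(\R)$ along with $\SU(2)$. We write $\Q(\chi)$ for the field generated by the values of a character $\chi$.

\begin{intro_real}
Let $L=\mathfrak b(18,5)$. If $\chi$ is an irreducible character on $X_2(K_6)$, or on a Galois conjugate of $X_2(K_6)$, then $\sqrt{-3}\in\Q(\chi)$. In particular, $\chi$ is not real. Moreover, $X_2(K_6)$ is not invariant under complex conjugation.
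\end{intro_real}

\begin{intro_fill}
Let $L=\mathfrak b(18,5)$. The invariant trace fields of $K_6$ and of all of its hyperbolic Dehn fillings contain $\sqrt{-3}$. Hence none of them has a real place.
\end{intro_fill}

Composing the holonomy with the irreducible $n$-dimensional representation of $\SL_2(\C)$ gives a canonical component $X_n(K)$ in the $\SL_n(\C)$ character variety, of dimension $n-1$. One might hope to find unitary characters there instead. Our last result shows that no bounded $n$ will do, and that the failure does not depend on the particular link above. We call a hyperbolic link admissible if it has two components, both unknotted, with linking number $\pm1$.

\begin{intro_rank}
Let $L$ be an admissible link. There is a constant $c>0$ such that, whenever $p\geq3$ and $2\leq n\leq cp$, every representation into $\SU(n)$ whose character lies on $X_n(K_p)$ has abelian image.
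\end{intro_rank}

Informally, the proofs go as follows. The knot $K_p$ has a symmetry of order $p$, which fixes every point of the canonical component. So each representation on that component comes from a representation of the group of $L$. In it, the meridian of $A$ is a rotation through the same small angle $2\pi/p$ as in the hyperbolic structure. We prove this in Section~\ref{sec:periodic}. In a unitary group, taking a commutator with a small rotation is a contraction, and this forces the representation to be abelian; see Section~\ref{sec:unitary}. In Section~\ref{sec:link} we compute the equation of the character variety of $\mathfrak b(18,5)$ and write it as a sum of three terms, all nonnegative on $\SU(2)$ characters when $p\geq6$. For $p=6$ the third term vanishes and the equation becomes a norm from $\Q(\sqrt{-3})$. We draw the consequences in Section~\ref{sec:real}.

The idea of studying the character variety of a periodic knot through its quotient link is due to H. Hilden, M. Lozano, and J. Montesinos \cite{HLM} and to L. Paoluzzi and J. Porti \cite{PP}. The case $n=2$ of Proposition~\ref{prop:extend} is essentially contained in their work. Fields of definition of canonical curves were studied by D. Long and A. Reid \cite{LR}. The contraction in Section~\ref{sec:unitary} is the classical commutator estimate behind the theorems of Jordan and Zassenhaus, and the reduction of a two-bridge relation to one polynomial goes back to R. Riley \cite{Ril}.

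The proofs make no use of Floer homology, and we treat knots only, not general spatial graphs. By \cite{KM} our knots do have irreducible $\SU(2)$ characters, which must lie on other components. We do not decide whether any of those are faithful.

\section{Periodic Knots}\label{sec:periodic}

In this section we define the knots $K_p$ and show that they are hyperbolic. We then describe their canonical components in terms of the quotient link.

\subsection{The Knots $K_p$}

\begin{definition}
A link $L=J\cup A$ in $S^3$ is \textbf{admissible} if it is hyperbolic and $J$ and $A$ are unknots with linking number $\pm1$. For $p\geq3$, let $K_p\subset S^3$ be the preimage of $J$ in the $p$-fold cyclic cover branched along $A$. We write $E_p$ for its exterior, $\sigma$ for a generator of the deck group, and $\widetilde A$ for the preimage of $A$, which we call the \textbf{axis}.
\end{definition}

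The linking number is prime to $p$, so $K_p$ is connected. Let $G=\pi_1(S^3\smallsetminus L)$, and let $a,b\in G$ be meridians of $J$ and $A$ respectively. The orbifold fundamental group of $E_p/\sigma$ is
$$\Pi=G/\langle\!\langle b^p\rangle\!\rangle .$$
We use the same letters for elements of $G$ and their images in $\Pi$. The knot group $\pi=\pi_1(E_p)$ is the kernel of the map $\Pi\to\Z/p$ given by linking number with $A$. Thus $\Pi=\pi\rtimes\langle b\rangle$, and $a\in\pi$ is a meridian of $K_p$. Define an automorphism $s$ of $\pi$ by
$$s(g)=bgb^{-1}.$$
For a suitable choice of $\sigma$, this is the map induced by $\sigma$ at a base point on the axis.

Note that $s(a)$ is conjugate to $a$ in $\pi$. Indeed, a longitude $\ell$ of $J$ commutes with $a$, and with the right orientation it satisfies $b\ell^{-1}\in\pi$. Then $s(a)=(b\ell^{-1})a(b\ell^{-1})^{-1}$.

\begin{proposition}\label{prop:hyp}
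Let $L$ be admissible and $p\geq3$. Then $K_p$ is hyperbolic. Each discrete faithful representation $\pi\to\PSL_2(\C)$ extends to a representation of $\Pi$ in which $b$ is a rotation through the angle $2\pi/p$.
\end{proposition}

\begin{proof}
The manifold $E_p\smallsetminus\widetilde A$ covers the complement of $L$, so it is hyperbolic. Suppose that $K_p$ is not hyperbolic. By Thurston's theorem \cite{Th}, either $E_p$ is Seifert fibered or its characteristic family of tori is nonempty. By \cite{MS}, we may take the fibration, respectively the family, to be invariant under $\sigma$. At a point of the axis, $\sigma$ is a rotation of order $p\geq3$. Its only invariant line is tangent to the axis, and its only invariant plane is normal to the axis.

In the first case it follows that $\widetilde A$ is a fiber. Then $E_p\smallsetminus\widetilde A$ is Seifert fibered, which is false.

In the second case, let $T$ be a torus of the family, and suppose that it meets the axis. Then $\sigma(T)=T$, and $T$ meets the axis transversely in $k>0$ points. The Riemann--Hurwitz formula gives $p\,\chi(T/\sigma)=k(p-1)$, which forces $p=k=3$. But $k$ is even, since $T$ separates $S^3$. So $T$ lies in $E_p\smallsetminus\widetilde A$. It is incompressible there, and hence peripheral. Therefore $T$ either bounds a tubular neighborhood of $\widetilde A$ or is parallel to $\partial E_p$. In both cases it is inessential in $E_p$, a contradiction.

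Thus $K_p$ is hyperbolic. By the orbifold theorem \cite{BP}, there is a complete hyperbolic metric for which $\sigma$ is an isometry. The quotient is a hyperbolic orbifold with cone angle $2\pi/p$ along $A$, and its holonomy is the required extension. By Mostow--Prasad rigidity, every discrete faithful representation of $\pi$ is conjugate to this one or to its complex conjugate.
\end{proof}

We will twice need to pass from $\PSL_2(\C)$ to $\SL_2(\C)$.

\begin{lemma}\label{lem:sign}
Let $\rho:\pi\to\SL_2(\C)$ be a representation with $\tr\rho(a)\neq0$, and let $S\in\SL_2(\C)$. If $\rho(s(g))=\pm S\rho(g)S^{-1}$ for all $g\in\pi$, then the sign is always $+$.
\end{lemma}

\begin{proof}
The sign defines a homomorphism $\pi\to\{\pm1\}$. The matrices $\rho(s(a))$ and $\rho(a)$ have the same nonzero trace, so this homomorphism is trivial on $a$. Since $a$ normally generates $\pi$, it is trivial.
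\end{proof}

\subsection{Canonical Components}

Let $\Gamma$ be a finitely generated group, and let $H$ be $\GL_n(\C)$ or $\SL_n(\C)$. We write $X(\Gamma,H)$ for the \textbf{character variety}. Its points are the characters of semisimple representations $\Gamma\to H$, and its coordinate ring is generated by the trace functions of elements of $\Gamma$ \cite{Pro}. A character is \textbf{irreducible} if it comes from an irreducible representation. The irreducible characters form a Zariski open set.

Let $K$ be a hyperbolic knot with group $\pi$. Let $\rho_2:\pi\to\SL_2(\C)$ be a lift of a discrete faithful representation into $\PSL_2(\C)$; such lifts exist \cite{CS}. The representation $\rho_n=\Sym^{n-1}\rho_2$ is irreducible, because $\rho_2$ has Zariski dense image. Let $\chi_n$ be its character. We use the following theorem of P. Menal-Ferrer and J. Porti, which for $n=2$ is due to Thurston.

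\begin{theorem}[\cite{MFP}]\label{thm:local}
The coefficients of the characteristic polynomial of a meridian define a map $X(\pi,\SL_n(\C))\to\C^{n-1}$ that is a local biholomorphism at $\chi_n$.
\end{theorem}

\begin{definition}
The \textbf{canonical component} $X_n(K)$ is the unique irreducible component of $X(\pi,\SL_n(\C))$ that contains $\chi_n$.
\end{definition}

Up to conjugacy there are four choices of $\rho_2$, coming from the lift and from complex conjugation. All of our statements hold for each choice.

\begin{proposition}\label{prop:extend}
Let $L$ be admissible, let $p\geq3$ and $n\geq2$, and put $\zeta=e^{2\pi i/p}$. Every character on $X_n(K_p)$ is the restriction of the character of a semisimple representation $r:\Pi\to\GL_n(\C)$ for which $r(b)$ has eigenvalues $1,\zeta,\dots,\zeta^{n-1}$.
\end{proposition}

\begin{proof}
Write $X_n=X_n(K_p)$. The element $\rho_2(a)$ is parabolic, so its trace is nonzero. By Proposition~\ref{prop:hyp} and Lemma~\ref{lem:sign}, there is an $S\in\SL_2(\C)$ with eigenvalues $e^{\pm\pi i/p}$ such that $\rho_2\circ s=S\rho_2S^{-1}$. In particular, the automorphism $\chi\mapsto\chi\circ s$ of the character variety fixes $\chi_n$. It preserves the local coordinates of Theorem~\ref{thm:local}, since $s(a)$ is conjugate to $a$. Hence it is the identity near $\chi_n$, and therefore on all of $X_n$.

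Let $\rho$ be an irreducible representation with character on $X_n$. Then $\rho\circ s$ has the same character as $\rho$, so $\rho\circ s=T\rho T^{-1}$ for some $T\in\GL_n(\C)$. By Schur's lemma $T^p$ is scalar, and we rescale $T$ so that $T^p=1$. Sending $b$ to $T$ extends $\rho$ to $\Pi=\pi\rtimes\langle b\rangle$. So every irreducible character on $X_n$ extends to $\Pi$.

Next, we claim that the restriction map $X(\Pi,\GL_n(\C))\to X(\pi,\GL_n(\C))$ is finite. Let $g\in\Pi$, so that $g^p\in\pi$. In any representation $r$, the eigenvalues of $r(g)$ are roots of the monic polynomial $\det(x^p-r(g^p))$. The coefficients of this polynomial are polynomials in traces of elements of $\pi$. Hence the trace function of $g$ is integral over the coordinate ring of $X(\pi,\GL_n(\C))$, which proves the claim. In particular, restriction takes Zariski closed sets to Zariski closed sets.

For a multiset $\Lambda$ of $n$ $p$th roots of unity, let $Y_\Lambda$ be the set of restrictions of those characters of $\Pi$ for which $b$ has eigenvalues $\Lambda$. The finitely many sets $Y_\Lambda$ are Zariski closed. Together they contain the irreducible characters of $X_n$, which are dense in $X_n$. Since $X_n$ is an irreducible variety, it lies in a single $Y_\Lambda$.

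It remains to identify $\Lambda$. Since $\chi_n\in Y_\Lambda$, the representation $\rho_n$ has an extension $r$ in which $b$ has eigenvalues $\Lambda$. By Schur's lemma, $r(b)$ is a scalar multiple of $\Sym^{n-1}S$. So $\Lambda=\{\lambda,\lambda\zeta,\dots,\lambda\zeta^{n-1}\}$ for some $p$th root of unity $\lambda$. Tensoring with a character of $\Pi/\pi$ does not change the restriction to $\pi$, so we may take $\lambda=1$.
\end{proof}

\begin{corollary}\label{cor:unitary}
Suppose that the character of $\rho:\pi\to\SU(n)$ lies on $X_n(K_p)$. Then there is a representation $r:\Pi\to\mathrm U(n)$ such that $r|_\pi$ is conjugate to $\rho$ and $r(b)$ has eigenvalues $1,\zeta,\dots,\zeta^{n-1}$.
\end{corollary}

\begin{proof}
Let $r$ be given by Proposition~\ref{prop:extend}. Its restriction to the normal subgroup $\pi$ is semisimple, by Clifford's theorem. This restriction has the same character as $\rho$, so it is conjugate to $\rho$ and has bounded image. Since $\pi$ has finite index in $\Pi$, the image of $r$ is bounded. Hence $r$ can be conjugated into $\mathrm U(n)$.
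\end{proof}

\section{Unitary Characters}\label{sec:unitary}

In this section we show that a unitary representation of the group of an admissible link is abelian as soon as $b$ is sent close to the identity. The bound does not depend on the dimension. We begin with a fact about the group. Primes denote commutator subgroups.

\begin{lemma}\label{lem:group}
Let $L$ be admissible, and let $N\subset G$ be the normal closure of $b$. Then $G'=[N,G']$.
\end{lemma}

\begin{proof}
Since $J$ is unknotted, $G/N=\pi_1(S^3\smallsetminus J)\cong\Z$. In particular, $G'\subset N$. The universal cover of $S^3\smallsetminus J$ is $\R^3$. Because the linking number is $\pm1$, the preimage of $A$ in it is a single properly embedded line. The group $N$ is the fundamental group of the complement of this line. By Alexander duality, $N/N'$ is infinite cyclic, generated by $b$.

The element $b$ has infinite order in $G/G'$, so $N/N'\to G/G'$ is injective. Hence $G'=N'$. Finally, $N/[N,N']$ is a central extension of the cyclic group $N/N'$, so it is abelian. Thus $N'=[N,N']$, as required.
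\end{proof}

Let $\|\cdot\|$ be the operator norm, and for a unitary matrix $x$ put $|x|=\|x-1\|$. This length is unchanged by conjugation and inversion, and it satisfies $|xy|\leq|x|+|y|$. Moreover,
\begin{equation}\label{eq:comm}
|[x,y]|=\|xy-yx\|=\|(x-1)(y-1)-(y-1)(x-1)\|\leq2|x||y|.
\end{equation}

\begin{proposition}\label{prop:small}
Let $L$ be admissible. There is an $\epsilon>0$ such that, for every $n$, each representation $r:G\to\mathrm U(n)$ with $|r(b)|<\epsilon$ has abelian image.
\end{proposition}

\begin{proof}
Let $g_1,\dots,g_m$ be the commutators of a finite generating set of $G$. They normally generate $G'$. By Lemma~\ref{lem:group}, each $g_j$ is a product of elements $[x,y]^{\pm1}$ with $x\in N$ and $y\in G'$. Each such $x$ is a product of conjugates of $b^{\pm1}$, and each such $y$ is a product of conjugates of $g_1^{\pm1},\dots,g_m^{\pm1}$. Fix all of these expressions.

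Given $r$, put $\delta=\max_j|r(g_j)|$. Applying \eqref{eq:comm} to the fixed expressions gives
$$\delta\leq C\,|r(b)|\,\delta,$$
where $C\geq1$ depends only on their lengths. If $|r(b)|<\epsilon=1/C$, then $\delta=0$. So $r$ is trivial on $G'$.
\end{proof}

\begin{theorem}\label{thm:rank}
Let $L$ be an admissible link. There is a constant $c>0$ such that, whenever $p\geq3$ and $2\leq n\leq cp$, every representation into $\SU(n)$ whose character lies on $X_n(K_p)$ has abelian image.
\end{theorem}

\begin{proof}
Take $c=\epsilon/2\pi$, with $\epsilon$ as in Proposition~\ref{prop:small}. Let $\rho$ be such a representation, and let $r$ be given by Corollary~\ref{cor:unitary}. Then
$$|r(b)|=\max_{0\leq j<n}|\zeta^j-1|\leq\frac{2\pi(n-1)}{p}<\epsilon .$$
By Proposition~\ref{prop:small}, applied to the composition $G\to\Pi\to\mathrm U(n)$, the image of $r$ is abelian. Hence so is the image of $\rho$.
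\end{proof}

\begin{remark}
A hyperbolic knot has a finite isometry group, so it occurs as $K_p$ for only finitely many $p$. Thus, for each $N$, a single admissible link gives infinitely many knots to which the theorem applies for all $2\leq n\leq N$.
\end{remark}

\section{The Link $\mathfrak b(18,5)$}\label{sec:link}

In this section we work out the case $n=2$ exactly for one link. \textbf{\emph{For the rest of the paper, $L$ is the two-bridge link $\mathfrak b(18,5)$.}}

\subsection{The Link Group}

The components of a two-bridge link are unknotted. Since $5\not\equiv\pm1\pmod{18}$, the link $L$ is not a torus link, and so it is hyperbolic \cite{Men}. Its group has the standard presentation \cite[Chapter 12]{BZ}
$$G=\langle a,b\mid aw=wa\rangle,\qquad w=b^{\epsilon_1}a^{\epsilon_2}b^{\epsilon_3}\cdots b^{\epsilon_{17}},\qquad \epsilon_i=(-1)^{\lfloor 5i/18\rfloor},$$
where $a$ and $b$ are meridians of the two components. Explicitly,
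$$w=bab\cdot a^{-1}b^{-1}a^{-1}b^{-1}\cdot aba\cdot b^{-1}a^{-1}b^{-1}a^{-1}\cdot bab .$$
The exponent sum of $b$ in $w$ is $1$, so the linking number is $\pm1$ and $L$ is admissible. With $U=bab$ and $V=aba$, we have
\begin{equation}\label{eq:w}
w=U\,a^{-1}\,U^{-1}\,V\,U^{-1}\,a^{-1}\,U .
\end{equation}

\subsection{The Character Variety}

Consider an irreducible representation $G\to\SL_2(\C)$. To lighten the notation, we identify elements of $G$ with their images. Put
$$u=\tr a,\qquad v=\tr b,\qquad z=\tr ab,\qquad y=\tr ab^{-1},\qquad \kappa=2-\tr[a,b].$$
The usual trace identities give
\begin{equation}\label{eq:traces}
z+y=uv,\qquad \kappa=4-u^2-v^2+zy .
\end{equation}
Since the representation is irreducible, $\kappa\neq0$.

\begin{proposition}\label{prop:riley}
Every irreducible representation $G\to\SL_2(\C)$ satisfies
\begin{equation}\label{eq:sos}
\Big(1-\kappa z^2-\frac{zy}{2}\Big)^2+z^2\Big(u-\frac{vy}{2}\Big)^2+\frac{z^2(v^2-3)(4-y^2)}{4}=0 .
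\end{equation}
\end{proposition}

\begin{proof}
For $g,x\in\SL_2(\C)$, the Cayley--Hamilton theorem gives $x^{-1}=\tr x-x$ and
\begin{equation}\label{eq:sandwich}
gxg=\tr(gx)\,g-x^{-1}.
\end{equation}
The matrices $a$ and $b$ do not commute, so $1,a,b$ are linearly independent. Let $P$ be their span, and let $f:P\to\C$ be the coefficient of $b$. If $g,x\in P\cap\SL_2(\C)$, then $x^{-1}$ and $gxg$ lie in $P$, and
$$f(x^{-1})=-f(x),\qquad f(gxg)=f(x)+\tr(gx)f(g).$$
In particular, $f(U)=z$ and $f(V)=1$. Applying the same rule three times to \eqref{eq:w}, from the inside out, shows that $w\in P$ and
$$f(w)=1-z\tau_1+z\tau_2,$$
where
$$\tau_1=\tr(U^{-1}V),\qquad \tau_2=\tr\big(a^{-1}Ua^{-1}\cdot U^{-1}VU^{-1}\big).$$
Since $aw-wa=f(w)(ab-ba)$, the relation of $G$ says that $f(w)=0$. It remains to compute $\tau_1$ and $\tau_2$.

By \eqref{eq:sandwich}, we have
$$U=zb-a^{-1},\quad U^{-1}=zb^{-1}-a,\quad V=za-b^{-1},\quad V^{-1}=za^{-1}-b .$$
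Hence
$$\tau_1=z^2y-z(v^2-2)-z(u^2-2)+y=y+\kappa z .$$
Put $\alpha=u^2-2$, so that $\tr(a^{-1}U)=zy-\alpha$. Using \eqref{eq:sandwich} again,
$$a^{-1}Ua^{-1}=(zy-\alpha)a^{-1}-U^{-1},\qquad U^{-1}VU^{-1}=\tau_1U^{-1}-V^{-1}.$$
To multiply these we need four traces. Since $Ua=(ba)^2$ and $VU=(ab)^3$, they are
\begin{align*}
\tr(a^{-1}U^{-1})&=z^2-2, & \tr(a^{-1}V^{-1})&=z\alpha-y,\\
\tr(U^{-2})&=(zv-u)^2-2, & \tr(U^{-1}V^{-1})&=z^3-3z .
\end{align*}
It follows from \eqref{eq:traces} that
$$(zy-\alpha)(z^2-2)-(zv-u)^2+2=\alpha+\kappa z^2 .$$
Therefore
\begin{align*}
\tau_2&=(y+\kappa z)(\alpha+\kappa z^2)-(zy-\alpha)(z\alpha-y)+z^3-3z\\
&=\kappa yz^2+\kappa^2z^3+z\big(z^2+y^2+\alpha^2-\alpha zy+\alpha\kappa-3\big).
\end{align*}
By \eqref{eq:traces} we also have $(z+y)^2=u^2v^2=(\alpha+2)(zy+2-\alpha-\kappa)$, which expands to
$$z^2+y^2+\alpha^2-\alpha zy+\alpha\kappa=4-2\kappa .$$
So $\tau_2=\kappa yz^2+\kappa^2z^3+z(1-2\kappa)$. Putting this together,
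\begin{align*}
f(w)&=1+z^2-zy-3\kappa z^2+\kappa yz^3+\kappa^2z^4\\
&=\Big(1-\kappa z^2-\frac{zy}{2}\Big)^2+z^2\Big(1-\kappa-\frac{y^2}{4}\Big).
\end{align*}
Finally, substituting $z=uv-y$ in \eqref{eq:traces} gives
$$1-\kappa-\frac{y^2}{4}=u^2+v^2-uvy+\frac{3y^2}{4}-3=\Big(u-\frac{vy}{2}\Big)^2+\frac{(v^2-3)(4-y^2)}{4},$$
which completes the proof.
\end{proof}

The last term of \eqref{eq:sos} vanishes when $v^2=3$, that is, when $b$ has order $6$ in $\PSL_2(\C)$.

\begin{corollary}\label{cor:theta}
Suppose that an irreducible representation $G\to\SL_2(\C)$ has $v^2=3$. Then $2z^2-zy\neq0$, and the number
$$\theta=\frac{6-6\kappa z^2-3zy}{2z^2-zy}$$
satisfies $\theta^2=-3$. Moreover, $\theta$ is a rational function of $z^2$, $zy$, and $y^2$ with coefficients in $\Q$.
\end{corollary}

\begin{proof}
Since $u=(z+y)/v$, we have
$$\kappa=1-\frac{z^2-zy+y^2}{3},\qquad \Big(u-\frac{vy}{2}\Big)^2=\frac{(2z-y)^2}{12}.$$
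The first formula proves the last statement. Let $R=1-\kappa z^2-zy/2$ and $I=2z^2-zy$. By the second formula, \eqref{eq:sos} reads $12R^2+I^2=0$.

Suppose that $I=0$. Then $R=0$, so $z\neq0$, and hence $y=2z$. This gives $\kappa=1-z^2$ and $R=\kappa^2$. So $\kappa=0$, contrary to irreducibility. Thus $I\neq0$, and $\theta=6R/I$ has square $-3$.
\end{proof}

\begin{theorem}\label{thm:six}
Let $L=\mathfrak b(18,5)$ and $p\geq 6$. Then $X_2(K_p)$ contains no character of an irreducible representation into $\SU(2)$.
\end{theorem}

\begin{proof}
Suppose that it does, and let $r:\Pi\to\mathrm U(2)$ be given by Corollary~\ref{cor:unitary}. Pull $r$ back to $G$, and tensor it with the character of $G$ that sends $a$ to $1$ and $b$ to $e^{-\pi i/p}$. The result is an irreducible representation $G\to\SU(2)$ with $v=2\cos(\pi/p)$. All of its traces are real. Also $|y|<2$, since $ab^{-1}$ is not central.

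If $p=6$, then $v^2=3$ and $\theta$ is real, contradicting Corollary~\ref{cor:theta}. If $p>6$, then $v^2>3$. The three terms of \eqref{eq:sos} are then nonnegative, so each is zero. The third gives $z=0$, and then the first equals $1$. This is a contradiction.
\end{proof}

The reducible characters form a proper Zariski closed subset of the curve $X_2(K_p)$, so there are finitely many of them. Theorem~\ref{thm:six} therefore disproves the conjecture stated in the introduction.

\section{Real Characters and Dehn Fillings}\label{sec:real}

In this section we take $p=6$ and show that $\sqrt{-3}$ is determined by the characters of the knot group $\pi$ itself.

\begin{definition}
A representation $\rho:\pi\to\SL_2(\C)$ is \textbf{symmetric} if it is irreducible and $\rho\circ s=S\rho S^{-1}$ for some $S\in\SL_2(\C)$ with $(\tr S)^2=3$.
\end{definition}

Let $\rho$ be symmetric. By Schur's lemma, $S$ is unique up to sign. Since $S^6=-1$, sending $b$ to $e^{\pi i/6}S$ extends $\rho$ to $\Pi$. Pulling back to $G$ and tensoring with a character, as above, gives an irreducible representation $G\to\SL_2(\C)$ with
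$$a\mapsto\rho(a),\qquad b\mapsto S .$$
Let $\theta(\rho)\in\{\pm\sqrt{-3}\}$ be the number attached to it by Corollary~\ref{cor:theta}. Replacing $S$ by $-S$ changes the signs of both $z$ and $y$, so it does not change $\theta(\rho)$. Conjugating $\rho$ does not change it either. Thus $\theta$ is a function of the character $\chi$ of $\rho$, and we also write it as $\theta(\chi)$.

If $\varphi$ is a field automorphism of $\C$, then $\varphi\circ\rho$ is again symmetric, with matrix $\varphi(S)$. Since the formula for $\theta$ has rational coefficients,
\begin{equation}\label{eq:galois}
\theta(\varphi\circ\chi)=\varphi(\theta(\chi)).
\end{equation}

\begin{theorem}\label{thm:real}
Let $L=\mathfrak b(18,5)$. If $\chi$ is an irreducible character on $X_2(K_6)$, or on a Galois conjugate of $X_2(K_6)$, then $\sqrt{-3}\in\Q(\chi)$. In particular, $\chi$ is not real. Moreover, $X_2(K_6)$ is not invariant under complex conjugation.
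\end{theorem}

\begin{proof}
By Proposition~\ref{prop:extend}, every irreducible representation with character on $X_2(K_6)$ is symmetric, with $S=e^{-\pi i/6}r(b)$. The same then holds for the Galois conjugates of $X_2(K_6)$. So $\theta(\chi)$ is defined. By \eqref{eq:galois}, each automorphism of $\C$ that fixes $\Q(\chi)$ fixes $\theta(\chi)=\pm\sqrt{-3}$. Hence $\sqrt{-3}\in\Q(\chi)$.

The matrix $S$ spans the one-dimensional solution space of the linear equations $S\rho(g)=\rho(s(g))S$. So, up to sign, it depends continuously on $\rho$. It follows that $\theta$ is continuous on the set of irreducible characters of $X_2(K_6)$. That set is connected, so $\theta$ is constant on it. By \eqref{eq:galois}, $\theta$ takes the opposite value on the complex conjugate curve. The two curves are therefore different.
\end{proof}

Recall that the \textbf{invariant trace field} of a finite-volume hyperbolic $3$-orbifold with group $\Gamma$ is generated by the traces of the subgroup of $\Gamma$ generated by squares. It is unchanged on passing to a subgroup of finite index \cite[Section 3.3]{MR}.

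\begin{corollary}\label{cor:fill}
Let $L=\mathfrak b(18,5)$. The invariant trace fields of $K_6$ and of all of its hyperbolic Dehn fillings contain $\sqrt{-3}$. Hence none of them has a real place.
\end{corollary}

\begin{proof}
Let $M$ be the complement of $K_6$ or a hyperbolic Dehn filling of it. Let $\rho:\pi\to\SL_2(\C)$ be the composition of $\pi\to\pi_1(M)$ with a lift of the holonomy of $M$. We first show that $\rho$ is symmetric. For the complement this follows from Proposition~\ref{prop:hyp} and Lemma~\ref{lem:sign}, so assume that $M$ is closed.

The map $\sigma$ acts on $\partial E_6$ as a translation. So it extends over the filling solid torus, giving an orientation-preserving action of $\Z/6$ on $M$ that fixes the axis. An effective action of a finite group on a closed aspherical manifold with a fixed point is faithful on the fundamental group \cite{CR}. Hence $s$ induces an automorphism of $\pi_1(M)$ of order exactly $6$. By Mostow rigidity, this automorphism is conjugation by an element of $\PSL_2(\C)$ of order $6$. A lift $S$ of this element has $(\tr S)^2=3$. Since $\pi_1(M)$ is torsion-free, $\tr\rho(a)\neq0$. By Lemma~\ref{lem:sign}, $\rho$ is symmetric.

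Let $\Gamma\subset\PSL_2(\C)$ be generated by $\rho(\pi)$ and $S$. It contains $\pi_1(M)$ with finite index, so it has the same invariant trace field $k$. The field $k$ contains the square of the trace of each element of $\Gamma$, and in particular $u^2$, $v^2$, $z^2$, and $y^2$. It contains $\kappa$, because a commutator is a product of squares. By \eqref{eq:traces}, it contains $zy$. Corollary~\ref{cor:theta} now shows that $\theta(\rho)=\pm\sqrt{-3}$ lies in $k$.
\end{proof}

\begin{remark}
Real places of trace fields are one source of the $\PSL_2(\R)$ representations with which M. Culler and N. Dunfield order the fundamental groups of Dehn fillings \cite{CD}. By Corollary~\ref{cor:fill}, no Galois conjugate of the holonomy of $K_6$, or of any of its hyperbolic fillings, is such a representation. By Theorem~\ref{thm:real}, no irreducible one lies anywhere on the canonical component.
\end{remark}

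\end{document}
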